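\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{The Krishnamoorthy--Nandakumar conjecture for bipartite graphs,\\ and the order of its error for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of diameter $k$ is called diameter-$k$-critical if removing any one edge makes the diameter larger. Krishnamoorthy and Nandakumar conjectured in 1981 that, for $k\ge 3$, the densest such graphs on $n$ vertices are certain bipartite graphs with $\frac{n^2}{4(k-1)}+O(n)$ edges. Wang, Zhang and Zhu obtained the upper bound $\frac{n^2}{2k}+o(n^2)$. We prove the asymptotically sharp bound $\frac{n^2}{4(k-1)}+o(n^2)$ for bipartite graphs, for every $k\ge3$. For general graphs, with $k$ large and $n\ge k^3$, we show that the maximum is $\frac{n^2}{4k}+\Theta\big(\frac{n^2}{k\log k}\big)$. Thus odd cycles raise the maximum by a factor $1+\Theta(1/\log k)$.
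\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $e(G)$ is the number of edges of a graph $G$. We write $d_G(x,y)$, or just $d(x,y)$, for the distance between $x$ and $y$. A shortest path between them is an \emph{$(x,y)$-geodesic}. The graph $G$ is \emph{diameter-$k$-critical} if it has diameter $k$, while $G-e$ has larger (possibly infinite) diameter for every edge $e$. Let $f(n,k)$ be the largest number of edges of such a graph on $n$ vertices. In a term $o(n^2)$, all parameters other than $n$ are fixed.

The Murty--Simon conjecture (see \cite{CH,P}) asserts that $f(n,2)=\lfloor n^2/4\rfloor$, with the balanced complete bipartite graph as the only extremal graph. F\"uredi \cite{Fu} proved it for large $n$, and Das and Fox \cite{DF} recently proved it for all $n$.

For $k\ge3$, a first conjecture of Caccetta and H\"aggkvist \cite{CH} was refuted by Krishnamoorthy and Nandakumar \cite{KN} with the following graphs. Take $b$ disjoint paths on $k-1$ vertices, and split the other $n-(k-1)b$ vertices into two nonempty sets. Join the first set to the first vertex of every path, and the second set to the last vertex of every path. These graphs are bipartite and diameter-$k$-critical (see \cite{LM}), and for $b\approx\frac{n}{2(k-1)}$ they have $\frac{n^2}{4(k-1)}+O(n)$ edges. Krishnamoorthy and Nandakumar conjectured that this construction is optimal. In asymptotic form their conjecture reads as follows.

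\begin{conj}\label{conj}
For every $k\ge3$, $f(n,k)=\frac{n^2}{4(k-1)}+o(n^2)$.
\end{conj}

Loh and Ma \cite{LM} showed that $f(n,k)\le \frac{3n^2}{k}$ and $f(n,3)\le\frac{n^2}{6}+o(n^2)$. Wang, Zhang and Zhu extended the second bound to all diameters, which leaves a gap of a factor $2-\frac2k$.

\begin{thm}[Wang, Zhang and Zhu \cite{WZZ}]
For every $k\ge3$, $f(n,k)\le\frac{n^2}{2k}+o(n^2)$.
\end{thm}

Our first result closes this gap for every diameter in the class of bipartite graphs, which contains the conjectured extremal graphs.

\begin{thm}\label{bip}
Let $k\ge3$. Every bipartite diameter-$k$-critical graph $G$ on $n$ vertices satisfies
\[
e(G)\le\frac{n^2}{4(k-1)}+o(n^2).
\]
\end{thm}

Our second result measures how much can be gained by allowing odd cycles. For large $k$, it gives the leading term of $f(n,k)$ and the order of magnitude of the next term.

\begin{thm}\label{gen}
For all sufficiently large $k$ and all $n\ge k^3$,
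\[
\frac{n^2}{4k}\Big(1+\frac{1}{24\ln k}\Big)\le f(n,k)\le\frac{n^2}{4k}\Big(1+\frac{27}{\ln k}\Big).
\]
\end{thm}

Since $\frac{1}{4(k-1)}=\frac1{4k}\big(1+\frac1{k-1}\big)$, Conjecture \ref{conj} fails for large $k$, and bipartiteness cannot be dropped from Theorem \ref{bip}. We do not settle the conjecture for non-bipartite graphs of small diameter.

Two ingredients of our proof of Theorem \ref{bip} come from earlier work. As in \cite{Fu,LM,WZZ}, we first discard $o(n^2)$ edges by means of the Ruzsa--Szemer\'edi theorem, and then count pairs of vertices associated with the remaining edges. We compare such pairs along a matching, as Das and Fox \cite{DF} do for $k=2$. The main difficulty comes from the unmatched vertices. To handle them we optimize the matching together with a reference vertex, and use the geodesics leaving that vertex to reassign some of the pairs.

Section 2 contains the construction for the lower bound in Theorem \ref{gen}. Section 3 gives three lemmas on geodesics. Theorem \ref{bip} is proved in Section 4, and the proof of Theorem \ref{gen} is completed in Section 5.

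\section{Diameter-$k$-critical graphs with $\frac{n^2}{4k}+\Omega\big(\frac{n^2}{k\log k}\big)$ edges}

We start from many parallel paths attached to a large independent set. We then link about $\log_2k$ of the paths in the pattern of a binary tree, so that $\Omega(k)$ vertices of one path are equally far from a common target. The tree is the familiar one for points on a diagonal in the rectilinear Steiner arborescence problem \cite{RSHS}.

Let $k$ be large, let $r$ be the largest integer with $2^{r+1}+r\le k$, and put $z=2^r+r$. Define subsets of $\{1,\dots,k\}$ by $I_r=\{z\}$ and
\[
I_j=\{z+x:\ |x|<2^r,\ x\text{ is an odd multiple of }2^j\}\qquad(0\le j<r).
\]
For $j<r$, each element of $I_j$ differs by at least $2^j$ from every element of $I_{j+1}$, and by exactly $2^j$ from exactly one of them.

Let $H$ have a vertex $\alpha$ of \emph{height} $0$, and a vertex $(j,i)$ of height $i$ in \emph{column} $j$ for all $0\le j\le r+1$ and $1\le i\le k$. Its edges are
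\begin{itemize}
\item $\alpha(j,1)$ and $(j,i)(j,i+1)$, for $0\le j\le r+1$ and $1\le i<k$;
\item $(j,i)(j+1,i)$, for $0\le j\le r$ and $i\in I_j$.
\end{itemize}
The edges at $\alpha$ and the edges between columns $0$ and $1$ are \emph{thick}, and the others are \emph{thin}. We call the pairs $\{\alpha,(j,k)\}$ with $0\le j\le r+1$, and the pairs $\{(0,i),(r+1,k)\}$ with $i\in I_0$, \emph{protected}.

To control the diameter, we extend $H$ to a graph $H^+$. Let $h=\lfloor\frac{k-1}2\rfloor$. At each $v\in V(H)$ attach a new path of length $h$, called a \emph{leg}, and denote its other end by $v^*$. If $k$ is odd, add the edge $u^*v^*$ for every unprotected pair $\{u,v\}\subseteq V(H)$, and add one vertex adjacent to all the $v^*$. If $k$ is even, add a new common neighbor of $u^*$ and $v^*$ for every unprotected pair, and make these common neighbors a clique. In both cases, the distance between $u^*$ and $v^*$ in $H^+-V(H)$ is $k-2h$ if $\{u,v\}$ is unprotected, and $k-2h+1$ if it is protected.

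\begin{lem}\label{pattern}
Each protected pair is at distance $k$ in $H^+$ and has a unique geodesic. This geodesic consists of a thick edge followed by thin edges, and every thick edge starts such a geodesic.
\end{lem}

\begin{proof}
A path between two vertices of $H$ whose interior is nonempty and outside $H$ has length at least $k$, with equality only if its ends form an unprotected pair. Hence a path of length at most $k$ joining a protected pair lies in $H$.

Along an edge of $H$ the height changes by at most one. So the only such path from $\alpha$ to $(j,k)$ goes straight up column $j$.

Now take a path in $H$ from $(0,i)$ to $(r+1,k)$, where $i\in I_0$. If it visits $\alpha$, its length exceeds $k$. Otherwise, let $i_j\in I_j$ be the height at which it first enters column $j+1$. Its length is at least
\[
|i_0-i|+(r+1)+\sum_{j=0}^{r-1}|i_{j+1}-i_j|+(k-z)\ \ge\ (r+1)+(2^r-1)+(k-z)=k.
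\]
Equality requires $i_0=i$ and $|i_{j+1}-i_j|=2^j$ for all $j$, and exactly one path achieves it. This path starts with $(0,i)(1,i)$, and its other edges are thin.
\end{proof}

\begin{prop}\label{lower}
If $k$ is sufficiently large and $n\ge k^3$, then $f(n,k)\ge\frac{n^2}{4k}\big(1+\frac1{24\ln k}\big)$.
\end{prop}

\begin{proof}
Let $N=|V(H^+)\setminus V(H)|=O(k^2r^2)$, and put
\[
c=\Big\lfloor\frac{n}{4k(r+1)}\Big\rfloor,\qquad b=(r+1)c,\qquad a=n-2kb-N.
\]
Replace $\alpha$ by a class of $a$ vertices, each vertex of column $0$ by a class of $b$ vertices, and each other vertex of $H$ by a class of $c$ vertices. The remaining vertices of $H^+$ stay single. Replace each thin edge by a perfect matching, and every other edge of $H^+$ by a complete bipartite graph. The resulting graph $G^+$ has $n$ vertices and a natural homomorphism to $H^+$. Let $E^*$ be the set of its edges that come from thick edges.

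Let $x,y$ lie in the two classes of a protected pair. By Lemma \ref{pattern}, an $(x,y)$-path of length at most $k$ projects onto the unique geodesic of that pair. Since thin edges became perfect matchings, there is exactly one such path, and it has length $k$. Every edge of $E^*$ lies on a path of this kind.

All other distances in $G^+$ are also at most $k$. Two vertices in one class have a common neighbor on a leg. Vertices in the classes of an unprotected pair are joined through two legs by a path of length $2h+(k-2h)$. A new vertex on a leg is within distance $(h-1)+(k-2h+1)+h=k$ of every class vertex and every leg vertex. Each remaining vertex is within distance $h+2\le k$ of every vertex.

Let $G$ be an edge-minimal spanning subgraph of $G^+$ with diameter at most $k$. Then $G$ is diameter-$k$-critical and contains $E^*$, so $e(G)\ge 2ab+2^rbc$. As $k\to\infty$ we have $2^r\ge(\frac14-o(1))k$ and $r+1\le\log_2k$. Since $n\ge k^3$, it follows that
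\[
2ab\ge\frac{n^2}{4k}\Big(1-O\Big(\frac{r^2}{k}\Big)\Big),\qquad
2^rbc=\frac{2^rb^2}{r+1}\ge\frac{n^2}{4k}\cdot\frac{1-o(1)}{16\log_2k}.
\]
The proposition follows because $\frac{\ln2}{16}>\frac1{24}$.
\end{proof}

\section{Three lemmas on geodesics}

Call an edge $e$ \emph{$m$-essential} if there are two vertices at distance $m$ such that every geodesic between them contains $e$. For each $m$-essential edge $e$ we fix one such geodesic $Q_e$. The vertex sets of the two components of $Q_e-e$ are the \emph{sides} of $e$. Together they have $m+1$ vertices.

We will often use the fact that replacing a subpath of a geodesic by another geodesic with the same ends gives a geodesic again. In particular, if $x$ and $y$ lie on different sides of $e$, then every $(x,y)$-geodesic contains $e$.

\begin{lem}\label{ess}
In a diameter-$k$-critical graph $G$ on $n$ vertices with $k\ge3$, all but at most $n^{3/2}$ edges are $(k-1)$-essential.
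\end{lem}

\begin{proof}
The edges lying on no $4$-cycle form a $C_4$-free graph, so there are at most $n^{3/2}$ of them \cite{KST}. Let $e$ lie on a $4$-cycle, and choose $x,y$ with $d_{G-e}(x,y)>k$. Every $(x,y)$-geodesic contains $e$. Also $d_{G-e}(x,y)\le d(x,y)+2$, so $d(x,y)\ge k-1$. Any subpath of an $(x,y)$-geodesic that has length $k-1$ and contains $e$ can serve as $Q_e$.
\end{proof}

A set $L$ of $m$-essential edges is \emph{clean} if, for every $e\in L$, no geodesic between the ends of $Q_e$ contains an edge of $L\setminus\{e\}$. We find a large clean set by a variant of the arguments in \cite{Fu,LM,WZZ}, using the following form of the $(6,3)$ theorem.

\begin{thm}[Ruzsa and Szemer\'edi \cite{RS}]\label{rs}
An $n$-vertex graph in which every edge lies in exactly one triangle has $o(n^2)$ edges.
\end{thm}

\begin{lem}\label{clean}
Fix $m\ge2$. Every graph $G$ on $n$ vertices has a clean set containing all but $o(n^2)$ of its $m$-essential edges.
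\end{lem}

\begin{proof}
A \emph{conflict} is an ordered pair $(e,e')$ of distinct $m$-essential edges such that $e'$ lies on a geodesic between the ends of $Q_e$. Take a maximal family of conflicts in which no edge appears twice. The $m$-essential edges that do not appear in it form a clean set. So it suffices to show that the family has $o(n^2)$ members.

For each member $(e,e')$, such a geodesic has a subpath $u\cdots ab$ with first edge $e$ and last edge $e'=ab$. Its length $j$ satisfies $2\le j\le m$. Every $(u,a)$-geodesic and every $(u,b)$-geodesic starts with $e$.

Fix $j$, and take three disjoint copies $V_1,V_2,V_3$ of $V(G)$. For each member with this value of $j$, place a triangle on $u\in V_1$, $a\in V_2$ and $b\in V_3$. These triangles are edge-disjoint, since each of $(u,a)$ and $(u,b)$ determines $e$, and $(a,b)$ determines $e'$.

Consider any triangle $uab$ in their union. We have $d(u,a)=j-1$, $d(u,b)=j$ and $ab\in E(G)$, so a $(u,a)$-geodesic extends to a $(u,b)$-geodesic. Thus $(u,a)$ and $(u,b)$ determine the same edge $e$, and $uab$ is one of the triangles that we placed. By Theorem \ref{rs}, there are $o(n^2)$ members for each $j$.
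\end{proof}

The last lemma is the source of the logarithm in the upper bound of Theorem \ref{gen}. An ordered pair $(u,v)$ of adjacent vertices is \emph{$s$-long} if there is a vertex $w$ with $d(u,w)=s$ such that every $(u,w)$-geodesic starts with $uv$.

\begin{lem}\label{harm}
Let $P=p_1\cdots p_\ell$ be a geodesic in a graph on $n$ vertices, and let $s\ge2$. The number of $s$-long pairs $(u,v)$ with $u\in V(P)$ is at most $\frac{3n}{\ln s}+2\ell$.
\end{lem}

\begin{proof}
At most $2\ell$ of these pairs have $uv\in E(P)$. For each of the others, choose a geodesic $uw_1\cdots w_s$ to a vertex $w_s$ as in the definition, and let $u$ send a charge $1/j$ to $w_j$ for $1\le j\le s$. Each pair sends at least $\ln s$ in total. It suffices to show that each vertex $w$ receives at most $3$.

Every $(u,w_j)$-geodesic starts with $uv$, so $w$ receives at most one charge from each vertex of $P$. Let $I$ be the set of indices $i$ such that $p_i$ sends a charge to $w$. We may assume $I\neq\emptyset$. Put $d_i=d(p_i,w)$. For $i\in I$, no $(p_i,w)$-geodesic starts with an edge of $P$. Hence $d_i<d_{i'}+|i-i'|$ for distinct $i,i'\in I$. In other words, on $I$ the integer $d_i+i$ is strictly increasing and the integer $d_i-i$ is strictly decreasing.

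Let $i_0\in I$ minimize $d_i$, put $h=d_{i_0}\ge1$, and let $i_1=\min I$ and $i_2=\max I$. Since $P$ is a geodesic,
\[
0\le(d_{i_1}+i_1)+(d_{i_2}-i_2)\le(h+i_0)+(h-i_0)-(|I|-1).
\]
So $|I|\le2h+1$, and $w$ receives at most $(2h+1)/h\le3$.
\end{proof}

\section{Proof of Theorem \ref{bip}}

By Lemmas \ref{ess} and \ref{clean}, Theorem \ref{bip} follows from the case $m=k-1$ of the next statement, which has no error term.

\begin{prop}\label{key}
Let $m\ge2$, and let $L$ be a clean set of $m$-essential edges in a connected bipartite graph $G$ on $n$ vertices. Then $m|L|\le n^2/4$.
\end{prop}

Fix such $G$ and $L$ for the rest of this section, and call the edges of $L$ \emph{light}. A pair $\{x,y\}$ \emph{belongs to} a light edge $e$ if $x$ and $y$ lie on different sides of $e$. A pair is \emph{critical} if it belongs to some light edge. Replacing subpaths of $Q_e$ and using that $L$ is clean, we get two facts.
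\begin{itemize}
\item[(F1)] If $\{x,y\}$ belongs to $e$, then every $(x,y)$-geodesic contains $e$ and no other light edge. In particular, a critical pair belongs to only one edge.
\item[(F2)] If $x$ and $y$ lie on the same side of a light edge, then no $(x,y)$-geodesic contains a light edge.
\end{itemize}

If one side of a light edge is a single vertex $t$, we call the other side a \emph{branch} of $t$. A branch has $m$ vertices, and distinct branches of $t$ are disjoint by (F1). Let $X(t)$ be the union of the branches of $t$. Let $C(t)$ be the set of vertices that form a critical pair with $t$, so that $X(t)\subseteq C(t)$.

Bipartiteness is used only in the following lemma.

\begin{lem}\label{local}
\begin{itemize}
\item[(i)] If $yy'\in E(G)$ and both $\{x,y\}$ and $\{x,y'\}$ are critical, then they belong to the same edge, and $yy'$ is not light.
\item[(ii)] Let $B$ be a branch of $t$, let $p,q\in B$, and let $pw$ be light. Then $p$ is the only neighbor of $w$ in $B$. If $\{q,w\}$ is critical, then it belongs to $pw$.
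\item[(iii)] In the situation of (ii), suppose that $ww'$ is light, $w'\ne p$ and $w'\in C(t)$. Then $\{q,w'\}$ is not critical.
\end{itemize}
\end{lem}

\begin{proof}
Since $G$ is bipartite, the distances from a vertex to the two ends of an edge differ by exactly one.

(i) We may assume that $d(x,y')=d(x,y)+1$. An $(x,y)$-geodesic followed by $yy'$ is then an $(x,y')$-geodesic, and (F1) gives both claims.

(ii) By (F2), no $(p,q)$-geodesic starts with $pw$, so $d(w,q)=d(p,q)+1$. Thus $w$ is not adjacent to $q$ unless $q=p$. Moreover, some $(w,q)$-geodesic starts with $wp$, and (F1) gives the last claim.

(iii) We first show that $d(t,w')=d(t,p)$. If $d(t,w)=d(t,p)-1$, then $wp$ lies on a $(t,p)$-geodesic. By (F1) it is the light edge from $t$ to $B$, so $w=t$ and both distances equal $1$. If $d(t,w)=d(t,p)+1$, then some $(t,w)$-geodesic has two light edges. By (F1) it does not extend to a $(t,w')$-geodesic, so $d(t,w')=d(t,w)-1=d(t,p)$.

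Put $j=d(p,q)$, so that $j=|d(t,q)-d(t,w')|$. Suppose that $\{q,w'\}$ is critical. The walk from $q$ along $B$ to $p$, and then through $w$ to $w'$, has length $j+2$ and contains two light edges. It is therefore not a geodesic, and parity gives $d(q,w')\le j$. Hence one of $q,w'$ lies on a geodesic from $t$ to the other. All three pairs in $\{t,q,w'\}$ are critical. So each of the two parts of this geodesic contains a light edge, while the whole geodesic contains only one. This is a contradiction.
\end{proof}

We next choose a reference vertex and a matching. A matching $M$ of $G$ is \emph{admissible} if $M\cap L$ is a maximum matching of the graph $(V(G),L)$. Note that $M$ may also contain edges that are not light. A vertex not covered by $M$ is \emph{free}. For a vertex $t$, define
\[
\Phi(t,M)=|\{e\in M: e\cap C(t)\ne\emptyset\}|+|\{x\in X(t): x\text{ is free}\}|.
\]
Let $D$ be the maximum of $\Phi(t,M)$ over all vertices $t$ and all admissible $M$, and fix a vertex $t$ for which it is attained. Number the branches of $t$ by $1,2,\dots$, and for $p\in X(t)$ let $i(p)$ be the number of the branch containing $p$.

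Among the admissible matchings with $\Phi(t,M)=D$, choose $M$ so that the sum of $i(p)$ over the free vertices $p\in X(t)$ is as small as possible. We call this the \emph{index sum}. Subject to that, let $|M|$ be as large as possible. Let $Z$ be the set of free vertices in $X(t)$, let $Y$ be the set of all other free vertices, and put $\mu=|M|$. Then
\begin{equation}\label{sizes}
D\le\mu+|Z|,\qquad n=2\mu+|Z|+|Y|.
\end{equation}

\begin{lem}\label{match}
\begin{itemize}
\item[(i)] No edge of $M$ has both ends in $X(t)$.
\item[(ii)] No vertex of $Y$ has a free neighbor.
\item[(iii)] Let $p\in Z$ and let $pw$ be light. Then $w\notin C(t)$, and $M$ contains a light edge $ww'$ with $w'\in C(t)$. If $w'\in X(t)$, then $i(w')>i(p)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Such an edge is not light, by Lemma \ref{local}(i). Deleting it would keep $M$ admissible and increase $\Phi(t,M)$.

(ii) Suppose that $y\in Y$ has a free neighbor $x$. The edge $xy$ is not light, because $M$ is admissible. Adding it to $M$ keeps $M$ admissible, does not decrease $\Phi(t,M)$, does not increase the index sum, and increases $|M|$. This contradicts the choice of $M$.

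(iii) Lemma \ref{local}(i) gives $w\notin C(t)$. Since $M$ is admissible and $p$ is free, $w$ lies on a light edge $ww'\in M$. The matching $M'=M-ww'+wp$ is admissible too. If $w'\notin C(t)$, then $\Phi(t,M')=D$ and $M'$ has a smaller index sum, which is impossible. If $w'\in X(t)$, then again $\Phi(t,M')=D$, and the index sum changes by $i(w')-i(p)$. So $i(w')\ge i(p)$. Equality is excluded by Lemma \ref{local}(ii).
\end{proof}

Now every light edge distributes a total weight of $m$ among pairs of vertices. Each light edge has an end covered by $M\cap L$. Write it as $e=uv$ with $v$ such an end, and let $S_u\ni u$ and $S_v\ni v$ be its sides. There are three types.

\begin{description}
\item[Type 1: some edge of $M$ meets $S_u$.] Choose one such edge, and let $T$ be the set of its ends in $S_u$. Give weight $1$ to $\{x,v\}$ for each $x\in S_u$. Give weight $1/|T|$ to $\{x,y\}$ for each $x\in T$ and $y\in S_v\setminus\{v\}$. The total is $|S_u|+|S_v|-1=m$.
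\item[Type 2: all vertices of $S_u$ are free and $u\in Y$.] By Lemma \ref{match}(ii), $S_u=\{u\}$, so $S_v$ is a branch of $u$. Give weight $1$ to $\{u,y\}$ for each $y\in S_v$.
\item[Type 3: all vertices of $S_u$ are free and $u\in Z$.] Give weight $1$ to $\{q,v\}$ for each vertex $q$ in the branch of $t$ that contains $u$. We call these pairs \emph{special}.
\end{description}

Edges of Types 1 and 2 give weight only to pairs that belong to them. So a pair that is not special has weight at most $1$, and has weight $0$ unless it is critical. A special pair need not be critical, but the next lemma shows that there is room for it.

\begin{lem}\label{special}
Every special pair has the form $\{q,w\}$ with $q\in X(t)$ and $w\notin C(t)$, where $w$ lies on a light edge $ww'\in M$. If $w'\in X(t)$, then $i(w')>i(q)$; in particular, $w'\ne q$. The pair $\{q,w\}$ has weight $1$, and the pair $\{q,w'\}$ has weight $0$.
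\end{lem}

\begin{proof}
Let the pair come from the edge $pw$ of Type 3, where $p\in Z$ and $i(p)=i(q)$. The first two assertions follow from Lemma \ref{match}(iii). By Lemma \ref{local}(ii), $p$ is determined by $q$ and $w$, and $\{q,w\}$ belongs to no edge other than $pw$. So only $pw$ gives weight to $\{q,w\}$. The pair $\{q,w'\}$ is not critical by Lemma \ref{local}(iii). It is not special either, since both of its vertices lie in $C(t)$.
\end{proof}

In particular, every pair has weight at most $1$. For disjoint vertex sets $A$ and $B$, let $W(A,B)$ be the total weight of the pairs with one vertex in each.

\begin{lem}\label{twoedges}
If $e_1$ and $e_2$ are distinct edges of $M$, then $W(e_1,e_2)\le2$.
\end{lem}

\begin{proof}
Suppose first that one of the four pairs is special. Write it as $\{q,w\}$ as in Lemma \ref{special}, where $e_1=qq'$ and $e_2=ww'$. The two pairs containing $q$ have total weight $1$. Since $ww'$ is light, at most one of the two pairs containing $q'$ is critical. It remains to check that neither of them is special. We have $w\notin X(t)$, and $q'\notin X(t)$ by Lemma \ref{match}(i). So the only candidate is $\{w',q'\}$, with $w'\in X(t)$. But then Lemma \ref{special}, applied to both special pairs, gives $i(w')>i(q)>i(w')$.

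Now suppose that none of the four pairs is special. We may assume that at least three are critical. By Lemma \ref{local}(i), all the critical ones belong to a single edge $e=uv$, the edges $e_1$ and $e_2$ lie on different sides of $e$, and neither of them is light. Say $e_1\subseteq S_u$ and $e_2\subseteq S_v$. Then $e$ has Type 1. Also $v\notin e_2$, because $v$ is covered by a light edge of $M$. For each $y\in e_2$, the edge $e$ gives total weight $1$ to the pairs containing $y$. Hence $W(e_1,e_2)\le2$.
\end{proof}

\begin{lem}\label{oneedge}
Let $x$ be free and let $yy'\in M$. Then $W(\{x\},\{y,y'\})\le1$, unless $x\in Y$ and $y,y'\in X(x)$.
\end{lem}

\begin{proof}
Suppose that one of the two pairs is special. Since $x$ is free, it plays the role of $q$ in Lemma \ref{special}, and the total weight is $1$.

Otherwise we may assume that both pairs have positive weight. By Lemma \ref{local}(i), they belong to the same edge $e=uv$, and $yy'$ is not light. So $v\notin\{x,y,y'\}$. If $e$ has Type 1, then $x\in S_v\setminus\{v\}$, because the vertices of $T$ are not free, and the total weight is $1$. If $e$ has Type 2, then $x=u\in Y$ and $y,y'\in X(x)$.
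\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The total weight is $m|L|$. By Lemma \ref{twoedges}, the pairs inside $V(M)$ have total weight at most $\mu+2\binom\mu2=\mu^2$. By Lemma \ref{oneedge}, $W(Z,V(M))\le\mu|Z|$.

A pair of free vertices can receive weight only from an edge of Type 2. It then has the form $\{x,y\}$ with $x\in Y$ and $y\in X(x)$. So the weight not yet counted is at most $\sum_{x\in Y}\rho(x)$, where
\[
\rho(x)=W(\{x\},V(M))+|X(x)\setminus V(M)|.
\]

Fix $x\in Y$, and obtain $M_x$ from $M$ by deleting the edges with both ends in $X(x)$. These edges are not light, by Lemma \ref{local}(i), so $M_x$ is admissible. We compare $\rho(x)$ with $\Phi(x,M_x)$. A deleted edge contributes at most $2$ to $\rho(x)$, and its ends contribute $2$ to $\Phi(x,M_x)$. An edge of $M_x$ contributes at most $1$ to $\rho(x)$, by Lemma \ref{oneedge}. It contributes nothing unless it meets $C(x)$, because $x$ lies in no special pair. A vertex of $X(x)\setminus V(M)$ contributes $1$ to both quantities. Therefore
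\[
\rho(x)\le\Phi(x,M_x)\le D.
\]
By \eqref{sizes}, we conclude that
\[
m|L|\le\mu^2+\mu|Z|+|Y|(\mu+|Z|)=(\mu+|Z|)(\mu+|Y|)\le\frac{n^2}4.
\]
This proves Proposition \ref{key}, and with it Theorem \ref{bip}.
\end{proof}

\section{Proof of Theorem \ref{gen}}

The lower bound is Proposition \ref{lower}. For the upper bound, let $G$ be any diameter-$k$-critical graph on $n\ge k^3$ vertices, and let $E'$ be the set of its $(k-1)$-essential edges. Put $s=\lceil13k/\ln k\rceil$. For large $k$ we have $\ln s\ge\frac{12}{13}\ln k$, and so
\begin{equation}\label{choice}
\frac{3k}{\ln s}\le\frac s4.
\end{equation}

For $uv\in E'$, let $S(u,v)$ be the side of $uv$ that contains $v$, and define
\[
\phi(u)=\sum_{v:\,uv\in E'}\max\{|S(u,v)|-s,\,0\}.
\]
The two sides of an edge have $k$ vertices in total, so $\sum_u\phi(u)\ge(k-2s)|E'|$.

\begin{lem}\label{sumphi}
$\sum_u\phi(u)\le\frac{n^2}4+2kn$.
\end{lem}

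\begin{proof}
Choose $u_0$ so that $\Delta=\phi(u_0)$ is maximum. We may assume that $\Delta\ge n/4$. Let $B_1,\dots,B_q$ be the sides $S(u_0,v)$ with more than $s$ vertices. Every geodesic from $u_0$ to a vertex of $S(u_0,v)$ starts with $u_0v$. Hence these sides are disjoint, and their union has $\Delta+qs$ vertices.

Each term of $\phi(u)$ is at most $k$, and it vanishes unless $(u,v)$ is $s$-long. Each $B_i$ is the vertex set of a geodesic, so Lemma \ref{harm} and \eqref{choice} give
\[
\sum_{u\in B_i}\phi(u)\le k\Big(\frac{3n}{\ln s}+2|B_i|\Big)\le\frac{sn}4+2k|B_i|\le s\Delta+2k|B_i|.
\]
Bounding $\phi$ by $\Delta$ on all other vertices, we get
\[
\sum_u\phi(u)\le\Delta(n-\Delta-qs)+qs\Delta+2kn=\Delta(n-\Delta)+2kn\le\frac{n^2}4+2kn.\qedhere
\]
\end{proof}

By Lemmas \ref{ess} and \ref{sumphi}, and since $n\ge k^3$,
\[
e(G)\le\frac{n^2/4+2kn}{k-2s}+n^{3/2}\le\frac{n^2}{4k}\Big(1+\frac{26+o(1)}{\ln k}\Big),
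\]
where $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $n$. This completes the proof of Theorem \ref{gen}. \qed

\bigskip
\noindent{\bf Remarks.}
Our results do not decide Conjecture \ref{conj} for non-bipartite graphs when $k$ is small. For $k=3$, a proof would also have to be tight on the non-bipartite graphs with $\frac{n^2+2n}{8}$ edges found in \cite{LM,WZZ}. Lemma \ref{local} fails for these graphs, since a vertex can be equally far from both ends of an edge.

We have not optimized the constants in Theorem \ref{gen}, and we do not know whether the second term has an asymptotic coefficient. It is also natural to ask whether the error term in Theorem \ref{bip} can be reduced to $O(n)$. By Proposition \ref{key}, the only loss comes from the edges discarded in Lemmas \ref{ess} and \ref{clean}.

\end{document}
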